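# Starting from Nothing: Perfect-CSI Rates in the MIMO Uplink with Overhead Logarithmic in the Number of Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a logarithmic factor, how long a reciprocal MIMO uplink must stay coherent for its users to reach the rates of perfect channel state information (CSI) when nobody is given any. Consider $K$ users with $M$ antennas each and a receiver with $N$ antennas. For every fading law and all transmit powers, a coherence time of order $N+M\log(2+KM/N)$ suffices to approach the entire perfect-CSI capacity region, with all training time and energy accounted for. The loss is an arbitrarily small fraction of the sum rate, plus an arbitrarily small amount per receive antenna. The scheme runs a form of matrix exponential learning over the air and uses no per-user pilots. Conversely, for $K\ge N$, no scheme offers this guarantee unless the coherence time is of order at least $N+M+\log K$. For bounded $M$, the threshold is therefore exactly of order $N+\log K$.

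## I. Introduction

Multiple antennas multiply the capacity of a wireless link [2]. In the uplink, further gains come from adapting to the channel, by water-filling the users' covariance matrices [3] and by serving whoever currently has a good channel [4]. The resulting capacity region is known [5], provided that every node is given every channel matrix.

In a real system, these matrices must be learned before they change. Orthogonal training takes one symbol per transmit antenna [6], hence $KM$ symbols in all, and shortening it by reusing pilots leads to pilot contamination [7]. For instance, when single-antenna users train one at a time in blocks of $T$ symbols, the optimized rate grows only as $\log\log T$, however many users are present [8].

Mertikopoulos and Moustakas [1] showed that *matrix exponential learning* (MXL) finds optimal covariance matrices from noisy gradient estimates. Their guarantee counts iterations, and it depends on the number of users, their powers and their channel gains. Each iteration also uses more than $N$ samples of the received signal and a measurement of every user's channel. This leaves open whether learning can deliver capacity once these measurements are paid for.

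Other work addresses parts of this question. Splitting and threshold rules select users without collecting all channels [9], [10], but they assume that each user knows its own channel, and they are analyzed under independent fading. Bi-directional training [11], [12] is the closest to our scheme in mechanism. Its performance with finitely many pilots is assessed numerically. Noncoherent capacity bounds such as [13], [14] concern one-way Rayleigh channels.

In this paper, we show that learning does deliver capacity, as soon as the coherence time is a large multiple of

$$D=N+ML,\qquad L=\log(2+KM/N).$$

To our knowledge, this is the first guarantee of its kind. It has the following attributes:

1. It is *universal*: the fading may be arbitrarily correlated across users and antennas.
2. It is *uniform*: the required coherence time does not depend on the SNR.
3. It is *operational*: it concerns reliable coding rates, with noise in both directions and no control channel.
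4. It is *sharp*: for bounded $M$ and $K\geq N$, the dependence on $N$ and $K$ is optimal, even among schemes with arbitrary feedback.

Several ingredients are borrowed. We replace the gradient in MXL by its logarithm. This is the multiplicative gradient method [15]–[18], and we use the Golden–Thompson inequality as in [17]. We also use an auxiliary "ghost" sequence in the spirit of [19], leverage score sampling [20], and duality bounds on mutual information [21]. The main new step is to drive the method with only $O(N)$ uplink samples and a few more per round, at any SNR, so that the receiver need not estimate its covariance matrix accurately in any single round.

### Paper outline and summary of results

Section II describes the model. Section III presents the learning algorithm (Theorem 1), converts its output into a coding scheme, and states our main result (Theorem 2). Section IV gives the converse (Theorem 3). All proofs are in the appendix.

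## II. System Model

Time is divided into blocks of $T$ symbols. In each block, the channel $H=(H_1,\dots,H_K)$, with $H_k\in\mathbb C^{N\times M}$, is drawn independently from a known law. We assume only that $\mathbb E\log(1+\|H_k\|)<\infty$. Following a prearranged schedule, each symbol is used in one of two directions:

$$\text{uplink: } y=\sum_k H_kx_k+z,\qquad\qquad \text{downlink: } y_k=H_k^\dagger x_0+z_k .$$

The noise vectors are independent and $\mathcal{CN}(0,I)$. No node is told $H$. A node's input may depend on its message, its private randomness and everything it has received.

The users send independent messages to the receiver. User $k$ has expected power at most $P_k$, averaged over the code. The receiver has the same budget as the users combined, $P_0=\sum_kP_k>0$. Let $\mathcal C_T$ be the set of rate vectors achievable with vanishing error probability and vanishing excess power. Rates are in nats per symbol, counting both directions, and we write $R(S)=\sum_{k\in S}R_k$.

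Our benchmark is the perfect-CSI region $\mathcal C_{\rm CSI}$ [5]. This is the closure of the set of $R\ge0$ for which some policy $Q_k(H)\succeq0$, with $\mathbb E\operatorname{tr}Q_k(H)\le P_k$, satisfies

$$R(S)\le \mathbb E\log\det\Big(I+\sum_{k\in S}H_kQ_k(H)H_k^\dagger\Big)\quad\text{for all }S. \tag{1}$$

It includes the gains of beamforming, water-filling and multiuser diversity. In particular, it dominates both the static and the ergodic problems of [1].

Throughout, $O(\cdot)$ hides absolute constants only.

## III. Learning without Prior Channel Information

The following parameters are fixed offline:

- an integer $J\ge2$, with $\delta=1/J$;
- nested sets of users $S_1\supseteq\dots\supseteq S_J$, called *layers*, which encode priorities;
- power prices $\lambda_k\ge\lambda_0:=\delta N/P_0$.

Users outside $S_1$ stay silent and are omitted from all sums. We write $\langle\cdot\rangle$ for the average over $j=1,\dots,J$.

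User $k$ divides its signals by $\sqrt{\lambda_k}$, so its effective channel is $G_k=H_k/\sqrt{\lambda_k}$. To send a *probe* $\xi$, the receiver transmits $x_0=\xi/\sqrt{\delta\lambda_0}$. After rescaling, user $k$ obtains $G_k^\dagger\xi$ plus white noise of variance $\delta\lambda_0/\lambda_k\le\delta$.

Within a block, the aim is to maximize the priced rate

$$F(Q)=\big\langle\log\det W_j(Q)\big\rangle-\sum_k\operatorname{tr}Q_k,\qquad W_j(Q)=I+\sum_{k\in S_j}G_kQ_kG_k^\dagger ,$$

over all $Q_k\succeq0$. Its maximum is denoted by $F^*\ge0$. For $B=(B_1,\dots,B_J)$, define

$$V_k(B)=\frac1J\sum_{j:\,k\in S_j}G_k^\dagger B_jG_k .$$

When $B_j=W_j(Q)^{-1}$, this is the gradient of the rate term of $F$.

### A. Exponential learning over the air

> **Algorithm 1.** Let $n=J^3\lceil L\rceil$, $\gamma=J^2/n$ and $b=\lceil J\gamma N\rceil$. Initialize $Y_k=-LI$ and $A_j=I$. In each round $r=1,\dots,n$:
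>
> 1. Each user sets $Q_k(r)=\exp(Y_k)$.
> 2. For each layer $j$:
>    - The users in $S_j$ simultaneously send $(b+1)J$ independent $\mathcal{CN}(0,Q_k(r))$ symbols.
>    - The receiver splits its observations into batches of $J$, with sample covariances $\hat W_1,\dots,\hat W_{b+1}$, and sets
> $$A_j\leftarrow(1-\gamma)A_j+\frac\gamma b\sum_{i\le b}\hat W_i,\qquad c_j=\frac{\operatorname{tr}(A_j^{-1}\hat W_{b+1})}N,\qquad B_j=\frac{1-\delta}{c_j}A_j^{-1}.$$
>    - The receiver sends $JM$ independent $\mathcal{CN}(0,B_j)$ probes.
> 3. For each $i\le JM$, user $k$ sums the $i$-th probe outputs of its own layers and divides by $\sqrt J$. It adds artificial noise so that these $JM$ vectors are i.i.d. $\mathcal{CN}(0,V_k(B)+\delta I)$.
> 4. With $\hat V_k$ their sample covariance, user $k$ sets $Y_k\leftarrow Y_k+\log\hat V_k$.
>
> Output $\bar Q_k=\frac1n\sum_rQ_k(r)$.

*a) Overhead.* The algorithm uses at most $J^5(N+2\lceil L\rceil)$ uplink symbols and $J^5M\lceil L\rceil$ probes. All users share these symbols, and none is ever addressed individually.

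*b) The normalization.* A round may contain far fewer than $N$ samples, so $A_j$ can lag badly behind the true covariance. The scalar $c_j$ then attenuates the probes, which stops the users' powers from growing. Large values of $c_j$ also force $\det A_j$ to increase, so they cannot persist.

**Theorem 1.** *For every fixed channel $G$ and every round $r$, we have $\mathbb E\sum_k\operatorname{tr}Q_k(r)\le2N$ and $\mathbb E\operatorname{tr}B_j(r)\le N$. Moreover,*

$$\mathbb E F(\bar Q)\ge F^*-O(\delta)(F^*+N).$$

*Proof.* See Appendices A and B.

### B. Stream selection

The profile $\bar Q$ uses up to $KM$ streams, too many for the receiver to learn their channels. The users therefore thin it out. Write $\bar Q_k=\sum_iq_{ki}u_{ki}u_{ki}^\dagger$ in eigenvectors. For a stream $\sigma=(k,i)$, let $a_\sigma=\sqrt{q_\sigma}\,G_ku_\sigma$.

> **Algorithm 2.**
>
> 1. For each layer $j$, the users in $S_j$ send $2N$ independent $\mathcal{CN}(0,\bar Q_k)$ symbols. The receiver forms the sample covariance $\hat W$ and sends two independent $\mathcal{CN}(0,\hat W^{-1})$ probes.
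> 2. User $k\in S_j$ raises the noise variance in its two outputs $v_1,v_2$ to $\delta$. For each of its streams, it computes $\hat\tau_{\sigma j}=\frac{q_\sigma}2\big(|u_\sigma^\dagger v_1|^2+|u_\sigma^\dagger v_2|^2\big)$.
> 3. Each stream independently becomes active with probability $\pi_\sigma=\min\{1,J\sum_{j:k\in S_j}\hat\tau_{\sigma j}\}$. If active, it gets power $q_\sigma/\pi_\sigma$.

Expected powers are unchanged by this step. Let $\mathcal A$ be the set of active streams. Let $\Phi_j$ have columns $a_\sigma/\sqrt{\pi_\sigma}$, one for each active stream of a user in $S_j$.

**Proposition 1.** *For every fixed $G$, we have $\mathbb E|\mathcal A|\le\mu:=3J^2N$ and*

$$\mathbb E\log\det(I+\Phi_j\Phi_j^\dagger)\ge(1-2\delta)\,\mathbb E\log\det W_j(\bar Q).$$

*Proof.* See Appendix C.

### C. Achievable rates

In the rest of the block, the active streams carry Gaussian codeword symbols. The receiver is told neither which streams are active nor what their channels are. Appendix D shows that this costs little, which leads to our main result.

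**Theorem 2.** *There is an absolute constant $c_0$ with the following property. Let $\varepsilon\in(0,1)$ and*

$$T\ge c_0\,\varepsilon^{-7}\big(N+M\log(2+KM/N)\big).$$

*Then, for every fading law, all powers and every $R\in\mathcal C_{\rm CSI}$, there is $R'\in\mathcal C_T$ with*

$$\|R-R'\|_1\le\varepsilon\,(\|R\|_1+N). \tag{2}$$

*Proof.* See Appendices D and E.

*a) Meaning of the bound.* Suppose the perfect-CSI sum capacity is at least a constant per receive antenna. Then a fraction $1-o(1)$ of it is achievable whenever $T/D\to\infty$. For bounded $M$, the number of users may thus be exponential in the coherence time. If the sum capacity is much smaller than $N$, the additive term in (2) dominates and $\varepsilon$ must be reduced accordingly.

*b) Use of the statistics.* Algorithms 1 and 2 do not use the fading law. It enters only through the offline choice of prices, layers and time-sharing, and through the code.

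*c) Scope.* We rely on exact reciprocity, symbol synchronization and long-term average power constraints. The exponent $7$ has not been optimized.

## IV. The Case of Short Coherence Blocks

The next result applies to every scheme allowed in Section II, including those that use feedback across blocks.

**Theorem 3.** *For every $\eta>0$ there is $c(\eta)>0$ with the following property. For all $M$ and all $K\ge N$, there are powers and a fading law with perfect-CSI sum capacity at least $N\log2$, such that*

$$T\le c(\eta)\,(N+M+\log K)\quad\Longrightarrow\quad \|R\|_1\le\eta N\ \text{ for all }R\in\mathcal C_T .$$

*Proof.* See Appendix F.

Let $T^*$ be the least coherence time from which (2) holds for all laws and powers. Since $(1-\varepsilon)\log2-\varepsilon>1/3$ for $\varepsilon\le1/5$, Theorems 2 and 3 give:

**Corollary.** *For $K\ge N$ and fixed $\varepsilon\le1/5$,*

$$N+M+\log K\ \lesssim\ T^*\ \lesssim\ N+M\log(2+KM/N).$$

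*In particular, $T^*\asymp N+\log K$ for bounded $M$.*

## V. Conclusions and Perspectives

In a reciprocal uplink, the users can find a near-optimal transmit profile together without anyone learning all the channels. The time this takes is governed by the number of antennas at each node and by the logarithm of the number of users.

Three questions remain open. For large $M$, our bounds differ by a logarithmic factor, and we do not know which is tight. The optimal dependence on $\varepsilon$ is unknown. Finally, our argument does not cover the broadcast channel, where the base station must identify the selected users before it transmits.

## Appendix: Technical Proofs

We use the following standard facts.

- **(F1)** For Hermitian $A,B$, $\operatorname{tr}e^{A+B}\le\operatorname{tr}(e^Ae^B)$. The matrix logarithm is operator concave [22].
- **(F2)** If $\hat W$ is the sample covariance of $s>d$ i.i.d. $\mathcal{CN}(0,W)$ vectors in $\mathbb C^d$, then $\mathbb E\hat W^{-1}=\frac s{s-d}W^{-1}$ [23].
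- **(F3)** For $a\ne0$, the function $1/(a^\dagger A^{-1}a)=\min\{x^\dagger Ax:a^\dagger x=1\}$ is concave in $A\succ0$.
- **(F4)** Over $\mathbb C^{N\times m}$, $\int\det(I+XX^\dagger)^{-(N+m)}dX=\pi^{Nm}\prod_{i=1}^N\frac{(i-1)!}{(m+i-1)!}$ [24]. This is at most $(\pi e/m)^{Nm}$.
- **(F5)** On a memoryless multiple access channel with independent inputs $C_k$ and output $O$, all rates with $R(S)\le I(C_S;O\mid C_{S^c})$ for every $S$ are achievable at the inputs' expected costs. For any nested family of sets, one such point makes all the corresponding constraints tight [25].

In Appendices A–C the channel $G$ is fixed, and $\operatorname{avg}$ denotes the average over $r=1,\dots,n$.

### A. Tracking the received covariance

Fix a layer and drop its index. The matrix $W(r)=W(Q(r))\succeq I$ is determined by the history before round $r$. Given that history, the samples of round $r$ are i.i.d. $\mathcal{CN}(0,W(r))$.

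For the analysis only, put $\gamma'=\delta\gamma$ and define the ghost sequence

$$A'(0)=I,\qquad A'(r)=(1-\gamma')A'(r-1)+\gamma'W(r).$$

Note that $\gamma\le\delta$, $\gamma n=J^2$ and $\gamma'n=J$. Let $\Lambda=\log\det\mathbb EA(n)$ and $\Lambda'=\log\det\mathbb EA'(n)$. Both are nonnegative.

**Lemma 1.**

(i) $\mathbb E\operatorname{tr}(B(r)W(r))\le N$.

(ii) *If all $W(r)$ have finite mean, then*

$$\operatorname{avg}\mathbb E[-\log\det B(r)]\le\mathbb E\log\det W(\bar Q)+O(\delta)(N+\Lambda+\Lambda').$$

*Proof.* (i) Condition on $A(r)$ and $W(r)$. Then $Nc(r)=\sum_i\omega_ig_i$, where the $\omega_i$ are the eigenvalues of $A(r)^{-1}W(r)$ and each $g_i$ is an average of $J$ independent standard exponential variables. Since $\mathbb E[1/g_i]=1/(1-\delta)$, convexity gives $\mathbb E[\sum\omega_i/\sum\omega_ig_i]\le1/(1-\delta)$. This is (i).

(ii) We have

$$-\log\det B(r)=N\log c(r)+\log\det A(r)-N\log(1-\delta).$$

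The last term is $O(\delta N)$. We bound the first two in turn.

*The normalizer.* Let $\beta=\gamma N/b\le\delta$. Within round $r$, put

$$E_i=(1-\gamma)A(r-1)+\frac\gamma b\sum_{l\le i}\hat W_l\preceq A(r).$$

Since $\det(I+X)\ge1+\operatorname{tr}X$ for $X\succeq0$,

$$\log\det E_i-\log\det E_{i-1}\ge\log\Big(1+\frac\gamma b\operatorname{tr}(E_{i-1}^{-1}\hat W_i)\Big).$$

Replacing $\hat W_i$ by $\hat W_{b+1}$ does not change the expectation of the right side. That expectation is therefore at least $\mathbb E\log(1+\beta c(r))$.

Next, $\log(1+\beta c)$ is convex in $\log c$. Its tangent at $c=1$ gives $\log(1+\beta c)\ge\frac\beta{1+\beta}(1+\log c)$. Summing over $i$ and $r$, we obtain

$$\frac{\gamma nN}{1+\beta}\big(1+\operatorname{avg}\mathbb E\log c(r)\big)\le\mathbb E\log\det A(n)-nN\log(1-\gamma)\le\Lambda+\frac{\gamma nN}{1-\gamma}.$$

Hence $N\operatorname{avg}\mathbb E\log c(r)\le O(\delta)(N+\Lambda)$.

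*The determinant.* Define

$$\phi(r)=\operatorname{tr}(A'(r)^{-1}A(r)),\qquad \psi(r)=\operatorname{tr}(A'(r)^{-1}W(r)).$$

The matrix $A'(r)$ is known before the samples of round $r$ are drawn, and $A'(r)\succeq(1-\gamma')A'(r-1)$. Thus

$$\mathbb E\phi(r)\le\frac{1-\gamma}{1-\gamma'}\,\mathbb E\phi(r-1)+\gamma\,\mathbb E\psi(r).$$

We sum this over $r$, using $\phi(0)=N$ and $1-\frac{1-\gamma}{1-\gamma'}\ge\gamma(1-\delta)$, and get

$$(1-\delta)\operatorname{avg}\mathbb E\phi\le\delta^2N+\operatorname{avg}\mathbb E\psi .$$

Applying $1-x\le-\log x$ to the eigenvalues of $(1-\gamma')A'(r)^{-1}A'(r-1)$ gives

$$\gamma'\psi(r)\le\log\det A'(r)-\log\det A'(r-1)-N\log(1-\gamma').$$

So $\operatorname{avg}\mathbb E\psi\le\delta\Lambda'+N/(1-\gamma')$, and therefore $\operatorname{avg}\mathbb E\phi\le N+O(\delta)(N+\Lambda')$.

Finally, $\log\det A(r)\le\log\det A'(r)+\phi(r)-N$. Summing the recursion for $A'$ and using $A'(n)\succeq I=A'(0)$ shows that $\operatorname{avg}A'(r)\preceq W(\bar Q)$. By concavity, $\operatorname{avg}\log\det A'(r)\le\log\det W(\bar Q)$, which proves (ii). ∎

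### B. Convergence of the learning algorithm

For all $Q$ and $B$,

$$\sum_k\operatorname{tr}(Q_kV_k(B))=\big\langle\operatorname{tr}\big(B_j(W_j(Q)-I)\big)\big\rangle. \tag{3}$$

Let $Q^*$ maximize $F$, and put $W_j^*=W_j(Q^*)$ and $V_k^*=V_k\big((W_j^{*-1})_j\big)$. The optimality conditions are $V_k^*\preceq I$ and $V_k^*Q_k^*=Q_k^*$. Together with (3), they give

$$\sum_k\operatorname{tr}Q_k^*=\langle N-\operatorname{tr}W_j^{*-1}\rangle\le N,\qquad F^*=\langle\log\det W_j^*+\operatorname{tr}W_j^{*-1}\rangle-N. \tag{4}$$

Also $Q_k^*=Q_k^{*1/2}V_k^*Q_k^{*1/2}\preceq I$, because $G_kQ_k^*G_k^\dagger\preceq W_j^*$ whenever $k\in S_j$.

**Lemma 2.** *For all $B_j\succ0$,*

$$\sum_k\operatorname{tr}\big(Q_k^*\log(V_k(B)+\delta I)\big)\ge F^*+N+\langle\log\det B_j-\operatorname{tr}B_j\rangle .$$

*Proof.* Let $\Gamma_j=W_j^{*1/2}B_jW_j^{*1/2}$, and let $\Gamma$ be the block-diagonal matrix with these blocks. Let $X_k$ stack the blocks $J^{-1/2}W_j^{*-1/2}G_k$, with a zero block when $k\notin S_j$. Then $X_k^\dagger X_k=V_k^*\preceq I$ and $X_k^\dagger\Gamma X_k=V_k(B)$.

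Take a unit vector $u$ in the range of $Q_k^*$, and put $w=X_ku$. Then $X_k^\dagger w=u$ and $\|w\|=1$. For $t>0$ we have $V_k(B)+(\delta+t)I\succeq X_k^\dagger(\Gamma+tI)X_k$, so

$$u^\dagger\big(V_k(B)+(\delta+t)I\big)^{-1}u\le\sup_x\big\{2\operatorname{Re}w^\dagger X_kx-(X_kx)^\dagger(\Gamma+tI)X_kx\big\}\le w^\dagger(\Gamma+tI)^{-1}w .$$

The formula $\log x=\int_0^\infty\big(\frac1{1+t}-\frac1{x+t}\big)dt$ now yields $u^\dagger\log(V_k(B)+\delta I)\,u\ge w^\dagger(\log\Gamma)\,w$.

Summing over the eigenvectors of all $Q_k^*$, weighted by their eigenvalues, shows that the left side of the lemma is at least

$$\big\langle\operatorname{tr}\big((I-W_j^{*-1})\log\Gamma_j\big)\big\rangle\ge\big\langle\log\det\Gamma_j-\operatorname{tr}\big(W_j^{*-1}(\Gamma_j-I)\big)\big\rangle .$$

Here we used $\log\Gamma_j\preceq\Gamma_j-I$. By (4), the last expression equals the claimed bound. ∎

*Proof of Theorem 1.* Let $p(r)=\sum_k\operatorname{tr}Q_k(r)$ and $\bar p=\operatorname{avg}p(r)$. We have $p(1)\le KMe^{-L}\le N$. By (F1), $\operatorname{tr}Q_k(r+1)\le\operatorname{tr}(Q_k(r)\hat V_k(r))$. Taking expectations and using (3) and Lemma 1(i),

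$$\mathbb Ep(r+1)\le N-\mathbb E\langle\operatorname{tr}B_j(r)\rangle+\delta\,\mathbb Ep(r). \tag{5}$$

By induction, $\mathbb Ep(r)\le2N$, so all $W_j(r)$ have finite mean. Lemma 1(i) and $W_j\succeq I$ give $\mathbb E\operatorname{tr}B_j(r)\le N$.

Since $Y\preceq e^Y$ and $0\preceq Q_k^*\preceq I$, telescoping the score updates gives

$$\sum_{r,k}\operatorname{tr}\big(Q_k^*\log\hat V_k(r)\big)=\sum_k\operatorname{tr}\big(Q_k^*(Y_k(n+1)+LI)\big)\le p(n+1)+NL .$$

Given $B=B(r)$, facts (F1) and (F2) imply

$$\mathbb E\log\hat V_k\succeq-\log\mathbb E\hat V_k^{-1}=\log(V_k(B)+\delta I)+\log(1-\delta)\,I .$$

Dividing by $n$ and applying Lemma 2, we find

$$F^*\le\operatorname{avg}\mathbb E\langle-\log\det B_j\rangle-\operatorname{avg}\big(N-\mathbb E\langle\operatorname{tr}B_j\rangle\big)+O(\delta N).$$

By (5), the subtracted term is at least $\mathbb E\bar p-O(\delta N)$. Lemma 1(ii) then yields

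$$F^*\le\mathbb EF(\bar Q)+O(\delta)\big(N+\langle\Lambda_j+\Lambda_j'\rangle\big).$$

It remains to bound the last term. By the definition of $F^*$,

$$\langle\log\det W_j(Q)\rangle\le F^*+\sum_k\operatorname{tr}Q_k\quad\text{for every }Q. \tag{6}$$

Now $\mathbb EA_j(n)=W_j(Q')$, where $Q'=\sum_r\gamma(1-\gamma)^{n-r}\,\mathbb EQ(r)$ has total trace at most $2N$. Thus $\langle\Lambda_j\rangle\le F^*+2N$. The same argument applies to $\langle\Lambda_j'\rangle$. ∎

### C. Stream selection

*Proof of Proposition 1.* Condition on $\bar Q$. For a stream of layer $j$, let $\tau_{\sigma j}=a_\sigma^\dagger W_j(\bar Q)^{-1}a_\sigma$, so that $\sum_\sigma\tau_{\sigma j}\le N$. We can write

$$\hat\tau_{\sigma j}=(a_\sigma^\dagger\hat W^{-1}a_\sigma+\delta q_\sigma)\,g,$$

where $g$ is independent of $\hat W$ and is an average of two independent standard exponential variables. Since $\mathbb Eg=1$ and $\mathbb E[1/g]=2$, facts (F2) and (F3) give

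$$\mathbb E\hat\tau_{\sigma j}=2\tau_{\sigma j}+\delta q_\sigma,\qquad\mathbb E[\tau_{\sigma j}/\hat\tau_{\sigma j}]\le2. \tag{7}$$

Averaging the first identity over $\bar Q$ shows that $\mathbb E|\mathcal A|\le J^2(2N+\delta\,\mathbb E\bar p)\le\mu$.

Now fix $j$, condition on the probabilities $\pi_\sigma$ as well, and discard streams with $a_\sigma=0$. Let $\Sigma=\Phi_j\Phi_j^\dagger$, whose mean is $\bar\Sigma=W_j(\bar Q)-I$. For $t\ge1$, put

$$\tau_\sigma(t)=a_\sigma^\dagger(\bar\Sigma+tI)^{-1}a_\sigma\le\tau_{\sigma j},\qquad x_\sigma=a_\sigma^\dagger(\Sigma_{-\sigma}+tI)^{-1}a_\sigma,$$

where $\Sigma_{-\sigma}$ omits stream $\sigma$.

By the Sherman–Morrison formula, an active stream contributes $1/(1+\pi_\sigma/x_\sigma)$ to $\operatorname{tr}(\Sigma(\Sigma+tI)^{-1})$. The same formula and (F3) give $\mathbb E[1/x_\sigma]\le1/\tau_\sigma(t)-1$. Since $x_\sigma$ is independent of whether $\sigma$ is active, Jensen's inequality yields

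$$\mathbb E\operatorname{tr}\big(\Sigma(\Sigma+tI)^{-1}\big)\ge\sum_\sigma\frac{\tau_\sigma(t)}{1+\tau_\sigma(t)(1/\pi_\sigma-1)}\ge\sum_\sigma\tau_\sigma(t)\Big(1-\frac{\delta\tau_{\sigma j}}{\hat\tau_{\sigma j}}\Big).$$

The last step uses $1/\pi_\sigma-1\le\delta/\hat\tau_{\sigma j}$. Averaging over the probes and using (7), we obtain the lower bound $(1-2\delta)\operatorname{tr}(\bar\Sigma(\bar\Sigma+tI)^{-1})$. The claim follows from the identity

$$\log\det(I+\Sigma)=\int_1^\infty\operatorname{tr}\big(\Sigma(\Sigma+tI)^{-1}\big)\,\frac{dt}t. \qquad∎$$

### D. Data transmission

From now on, expectations include the fading. The moment assumption of Section II ensures that $\mathbb EF^*<\infty$.

**Proposition 2.** *Suppose $T\ge c_1J^7D$, where $c_1$ is a large absolute constant. Then some rates $R'$ are achievable with user powers $P'$ and receiver power at most $P_0$, where*

$$\langle R'(S_j)\rangle-\sum_k\lambda_kP_k'\ge(1-O(\delta))\,\mathbb EF^*-O(\delta N).$$

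*Proof.* We run Algorithms 1 and 2 afresh in every block.

*Time and energy.* The algorithms take $O(J^5D)\le\delta T$ symbols, which leaves $T_d\ge(1-\delta)T$ symbols for data. There are $O(J^5ML)$ probes. Each has $\mathbb E\|\xi\|^2\le2N$, by Theorem 1 and (F2), and so costs expected energy at most $2N/(\delta\lambda_0)=2J^2P_0$. The receiver's constraint therefore holds. Each uplink training symbol has expected priced energy at most $2N$, so

$$\sum_k\lambda_kP_k'\le\mathbb E\bar p+2\delta N. \tag{8}$$

*The induced channel.* Let the input of user $k$ be an $M\times T_d$ matrix $C_k$ of i.i.d. $\mathcal{CN}(0,1)$ entries. An active stream $(k,i)$ carries row $i$ of $C_k$. With $\Phi=\Phi_1$, the output is

$$O=\Phi C_{\mathcal A}+Z,$$

where $C_{\mathcal A}$ collects the active rows and $Z$ is noise. This is a memoryless multiple access channel over blocks. By (F5), we may take $TR'(S_j)=I(C_{S_j};O\mid C_{S_j^c})$ for all $j$.

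The inputs $C$ are independent of $(\mathcal A,\Phi)$. Expanding $I(C_{S_j};O,\mathcal A,\Phi\mid C_{S_j^c})$ by the chain rule gives

$$TR'(S_j)\ge T_d\,\mathbb E\log\det(I+\Phi_j\Phi_j^\dagger)-\mathsf H(\mathcal A)-I(\Phi;O\mid C,\mathcal A), \tag{9}$$

where $\mathsf H$ denotes entropy.

*Not knowing who is active.* Compare $\mathcal A$ with a random set containing each of the $KM$ streams independently with probability $\mu/(\mu+KM)$. This gives

$$\mathsf H(\mathcal A)\le\mu\log(1+KM/\mu)+\mu\le\mu(L+1)=O(\delta TN).$$

*Not knowing their channels.* Let $m=\min\{|\mathcal A|,T_d\}$. Let $X$ be the $N\times m$ matrix of coordinates of $O$ in an orthonormal basis of the row space of $C_{\mathcal A}$. The rest of $O$ is independent noise.

We bound the entropy of $X$ using the density proportional to $\det(I+XX^\dagger/\kappa)^{-(N+m)}$, with $\kappa=T/\delta$. By (F4), after subtracting the noise entropy $Nm\log(\pi e)$,

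$$I(\Phi;O\mid C,\mathcal A)\le\mathbb E\big[Nm\log(\kappa/m)+(N+m)\log\det(I+XX^\dagger/\kappa)\big].$$

Since $m\log(\kappa/m)\le2m\log J+\delta T$, the first term is $O(\delta TN)$.

For the second term, define

$$W^\circ=\mathbb E[I+\Phi\Phi^\dagger\mid G]=W_1(\mathbb E[\bar Q\mid G]).$$

By (6), $\log\det W^\circ\le J(F^*+2N)$. Because $W^\circ\succeq I$,

$$\log\det(I+XX^\dagger/\kappa)\le\log\det W^\circ+\operatorname{tr}(W^{\circ-1}XX^\dagger)/\kappa .$$

We also have $\mathbb E[XX^\dagger\mid G]\preceq TW^\circ$, $\mathbb E[m\mid G]\le\mu$ and $N+m\le2T$. The second term is therefore at most

$$(N+\mu)\,J\,\mathbb E(F^*+2N)+2\delta TN=O(\delta T)\,\mathbb E(F^*+N).$$

*Conclusion.* Average (9) over $j$ and apply Proposition 1. By (6), $\mathbb E\langle\log\det W_j(\bar Q)\rangle\le\mathbb EF^*+2N$, so

$$\langle R'(S_j)\rangle\ge\mathbb E\langle\log\det W_j(\bar Q)\rangle-O(\delta)\,\mathbb E(F^*+N).$$

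Subtracting (8) and applying Theorem 1 completes the proof. ∎

### E. From prices to the capacity region

*Proof of Theorem 2.* Take $J=\lceil c_2/\varepsilon\rceil$, with $c_2$ a large absolute constant, and put $\Delta=\varepsilon(\|R\|_1+N)$.

Let $\mathcal D$ be the set of pairs $(R',P')$ such that $R'$ is dominated by a rate vector achievable with user powers $P'$ and receiver power $P_0$. This set is closed, and it is convex by time-sharing. It suffices to show that it meets the compact convex set

$$\{(R-e,P):e\ge0,\ \|e\|_1\le\Delta\}.$$

Suppose it does not. Strict separation gives vectors $w,\nu$ such that

$$\sup_{\mathcal D}\,(w\cdot R'-\nu\cdot P')<w\cdot R-\nu\cdot P-\Delta\|w\|_\infty. \tag{10}$$

Both vectors are nonnegative, since $\mathcal D$ is stable under lowering rates and raising powers. Also $w\ne0$, since $(0,0)\in\mathcal D$. Normalize so that $\|w\|_\infty=1$.

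Choose $S_j=\{k:w_k\ge j/J\}$ and $\lambda_k=\nu_k+\lambda_0$. For every $x\ge0$,

$$w\cdot x-\delta\|x\|_1\le\langle x(S_j)\rangle\le w\cdot x .$$

Evaluating $F$ at $\lambda_kQ_k(H)$ for a policy in (1), and using $\lambda_0P_0=\delta N$, we get

$$\mathbb EF^*\ge\langle R(S_j)\rangle-\lambda\cdot P\ge w\cdot R-\nu\cdot P-\delta(\|R\|_1+N).$$

Since $w\cdot R-\nu\cdot P\le\|R\|_1$, Proposition 2 now provides $(R',P')\in\mathcal D$ with

$$w\cdot R'-\nu\cdot P'\ge w\cdot R-\nu\cdot P-O(\delta)(\|R\|_1+N).$$

For $c_2$ large, this contradicts (10). ∎

### F. The converse

*Proof of Theorem 3.* Form $N$ groups of $K'=\lfloor K/N\rfloor$ users, each with power $1/K'$. Any remaining users have zero power and zero channel. Thus $P_0=N$.

In each block, draw the following independently:

- a Haar unitary matrix $U$;
- a uniformly random member $k_i$ of each group $i$;
- a uniformly random unit vector $v_i\in\mathbb C^M$ for each group.

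Set $H_{k_i}=Ue_iv_i^\dagger$, and let all other channels be zero. With perfect CSI, each user $k_i$ can send unit power along $v_i$, for a sum rate of $N\log2$.

Consider any scheme. At an uplink symbol $t$, the receiver observes $Us_t+z_t$, where $s_{t,i}=v_i^\dagger x_{k_i,t}$. At downlink symbols, we set $s_t$ and the users' inputs to zero. Averaged over $t$ and $i$, both $\mathbb E\|x_{k_i,t}\|^2$ and $\mathbb E|s_{t,i}|^2$ are at most $1$. By Fano's inequality, it suffices to bound the information per symbol that the receiver obtains about the messages. Vanishing terms are omitted.

*Step 1: blocks shorter than $N$.* Let $T\le N$. We generate $U$ gradually within each block, keeping orthonormal lists $(g_l)$ and $(f_l)$ with $Ug_l=f_l$.

- At a downlink symbol, extend $(f_l)$ if needed so that its span contains $x_0$. The receiver can compute the new vector itself.
- At an uplink symbol, extend $(g_l)$ by one vector so that its span contains $s_t$. Reveal the corresponding new $f_l$ to the receiver.

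Conditionally on everything that has happened so far, $U$ is Haar distributed subject to the relations $Ug_l=f_l$. A revealed vector is therefore uniform on the unit sphere orthogonal to the previous $f_l$, and carries no information about the messages.

Once it is revealed, $Us_t$ lies in a known subspace of dimension at most $T$. The Gaussian entropy bound and concavity give

$$\|R\|_1\le T\log(1+N/T). \tag{11}$$

*Step 2: blocks shorter than $M+\log K'$.* Give the receiver all channel matrices. Fix $\theta\in(0,1/4)$, and let $f$ be the average of $\mathbb P(|s_{t,i}|^2>\theta)$ over $t$ and $i$. Bound the entropy of each coordinate $s_{t,i}+(U^\dagger z_t)_i$ by conditioning on whether this event occurs. Concavity then gives

$$\|R\|_1/N\le\theta+h_2(f)+f\log(1+1/f), \tag{12}$$

where $h_2$ is the binary entropy.

For a user $k$ in group $i$, define the event

$$\mathcal E_{k,t}=\{|v_i^\dagger x_{k,t}|^2>\theta,\ \|x_{k,t}\|^2\le1/\theta\}.$$

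We compare two laws for $v_i$ together with everything user $k$ knows, up to the end of the current block.

- Under $\mathsf P_k$, we condition on $k_i=k$.
- Under $\mathsf Q_k$, the user's downlink observations in this block are pure noise.

Let $\bar{\mathsf p}$ and $\bar{\mathsf q}$ be the averages of $\mathsf P_k(\mathcal E_{k,t})$ and $\mathsf Q_k(\mathcal E_{k,t})$ over users and symbols. By Markov's inequality, $f\le\theta+\bar{\mathsf p}$.

Under $\mathsf Q_k$, the vector $v_i$ is independent of $x_{k,t}$. The event $\mathcal E_{k,t}$ requires both $\|x_{k,t}\|^2>\theta$ and $|v_i^\dagger x_{k,t}|^2>\theta^2\|x_{k,t}\|^2$. Given $x_{k,t}$, the second condition has probability $(1-\theta^2)^{M-1}$.

If $K'\ge2$, then $\mathsf Q_k$ is the true law given $k_i\ne k$, an event of probability at least $1/2$. The user's average power under $\mathsf Q_k$ is therefore at most $2/K'$. Hence

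$$\bar{\mathsf q}\le\frac2{\theta K'}\,e^{-\theta^2(M-1)},$$

and this bound holds for $K'=1$ as well, since $2/\theta\ge1$.

The chain rule and convexity of relative entropy give

$$\mathrm{KL}(\mathsf P_k\|\mathsf Q_k)\le\sum_{t\text{ in block}}\mathbb E\big[\,|e_i^\dagger U^\dagger x_{0,t}|^2\ \big|\ k_i=k\big].$$

Averaged over users and blocks, the right side is at most $TP_0/N=T$. By data processing and joint convexity, $\bar{\mathsf p}\log(1/\bar{\mathsf q})\le T+\log2$. Thus

$$\bar{\mathsf p}\le\frac{T+\log2}{\theta^2(M+\log K')-1-\log(2/\theta)} \tag{13}$$

whenever the denominator is positive.

*Conclusion.* Choose $\theta$ so that the right side of (12) is at most $\eta$ for all $f\le2\theta$. Since $\log K\le N+\log K'$, the hypothesis $T\le c(N+M+\log K)$ implies one of two cases.

- If $T\le4cN$, then (11) gives $\|R\|_1\le\eta N$ for small $c$.
- If $T\le2c(M+\log K')$, then $M+\log K'\ge1/(2c)$. For small $c$, (13) gives $\bar{\mathsf p}\le8c/\theta^2\le\theta$, and (12) gives $\|R\|_1\le\eta N$. ∎

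## References

[1] P. Mertikopoulos and A. L. Moustakas, "In an uncertain world: Distributed optimization in MIMO systems with imperfect information," arXiv:1502.01653, 2015.

[2] İ. E. Telatar, "Capacity of multi-antenna Gaussian channels," *Eur. Trans. Telecommun.*, 1999.

[3] W. Yu, W. Rhee, S. Boyd and J. M. Cioffi, "Iterative water-filling for Gaussian vector multiple-access channels," *IEEE Trans. Inf. Theory*, 2004.

[4] R. Knopp and P. A. Humblet, "Information capacity and power control in single-cell multiuser communications," *Proc. ICC*, 1995.

[5] M. Mohseni, R. Zhang and J. M. Cioffi, "Optimized transmission for fading multiple-access and broadcast channels with multiple antennas," *IEEE J. Sel. Areas Commun.*, 2006.

[6] B. Hassibi and B. M. Hochwald, "How much training is needed in multiple-antenna wireless links?" *IEEE Trans. Inf. Theory*, 2003.

[7] T. L. Marzetta, "Noncooperative cellular wireless with unlimited numbers of base station antennas," *IEEE Trans. Wireless Commun.*, 2010.

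[8] J. Scarlett, J. Evans and S. Dey, "On the tradeoff between multiuser diversity and training overhead in multiple access channels," arXiv:1105.3531.

[9] X. Qin and R. Berry, "A distributed splitting algorithm for exploiting multiuser diversity," *Proc. ISIT*, 2003.

[10] J. Kampeas, A. Cohen and O. Gurewitz, "The ergodic capacity of the multiple access channel under distributed scheduling: Order optimality of linear receivers," arXiv:1304.7480.

[11] C. Shi, R. A. Berry and M. L. Honig, "Adaptive beamforming in interference networks via bi-directional training," arXiv:1003.4764.

[12] M. Xu, D. Guo and M. L. Honig, "Joint bi-directional training of nonlinear precoders and receivers in cellular networks," arXiv:1408.6924.

[13] L. Zheng and D. N. C. Tse, "Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel," *IEEE Trans. Inf. Theory*, 2002.

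[14] R. Devassy et al., "Finite-SNR bounds on the sum-rate capacity of Rayleigh block-fading multiple-access channels with no a priori CSI," arXiv:1501.01957.

[15] T. M. Cover, "An algorithm for maximizing expected log investment return," *IEEE Trans. Inf. Theory*, 1984.

[16] M. B. Cohen, B. Cousins, Y. T. Lee and X. Yang, "A near-optimal algorithm for approximating the John ellipsoid," *Proc. COLT*, 2019.

[17] C.-M. Lin, H.-C. Cheng and Y.-H. Li, "Maximum-likelihood quantum state tomography by Cover's method with non-asymptotic analysis," arXiv:2110.00747.

[18] R. Zhao, "The generalized multiplicative gradient method for a class of convex optimization problems over symmetric cones," arXiv:2207.13198.

[19] A. Nemirovski, A. Juditsky, G. Lan and A. Shapiro, "Robust stochastic approximation approach to stochastic programming," *SIAM J. Optim.*, 2009.

[20] D. A. Spielman and N. Srivastava, "Graph sparsification by effective resistances," *SIAM J. Comput.*, 2011.

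[21] A. Lapidoth and S. M. Moser, "Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels," *IEEE Trans. Inf. Theory*, 2003.

[22] R. Bhatia, *Matrix Analysis*. Springer, 1997.

[23] A. M. Tulino and S. Verdú, *Random Matrix Theory and Wireless Communications*. Now Publishers, 2004.

[24] L. K. Hua, *Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains*. AMS, 1963.

[25] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.
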